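# Exactly Decoupled Transmons and a Collision-Free CZ Gate Mediated by a SQUID Bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residual $ZZ$ interactions and frequency collisions constrain the design of transmon processors. A fluxonium coupler, like several other recent couplers, can null the $ZZ$ interaction at large qubit detuning. However, the null must be located for each pair of frequencies, and the gate must avoid nearby levels. We introduce the TBT (Transmon-Bridge-Transmon) architecture, in which a balanced bridge of four SQUIDs joins two inductively shunted transmons. At half a flux quantum, the qubits decouple exactly, at any detuning and in any lattice. When the bridge is on, each computational state is the ground state of a separate symmetry sector. For an explicit design, we prove that an 18 ns flux pulse implements a CZ gate with coherent error below $10^{-8}$ for every pair of qubit frequencies in a band about 1 GHz wide, including equal frequencies. The proof keeps all levels and the full cosine potentials. These results are theoretical and concern the symmetric, lossless circuit.

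## I. INTRODUCTION

Transmon qubits [1] with tunable couplers [2,3] now support two-qubit gate fidelities above 99.9% [4]. With a single transmon as the coupler, removing the residual $ZZ$ interaction usually requires the straddling regime, where the detuning is below the anharmonicity. This crowds the qubit frequencies.

An *et al.* [5] lifted this restriction with a Transmon-Fluxonium-Transmon (TFT) circuit. They measured zero-$ZZ$ points at detunings of 409 and 616 MHz, and CZ fidelities of 99.64(6)% and 99.68(8)% in 70 and 20 ns. Other approaches use double-transmon [6,7], capacitively shunted flux-qubit [8], and multimode [9,10] couplers, or multimode qubits [11]. The closest gate proposal to ours is that of Kim, Butler, and Painter [12], who use the cross-Kerr interaction of a single SQUID [13]. They simulate a 22 ns CZ gate with coherent error below $3\times10^{-7}$ at a detuning of 1.84 GHz.

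Two limitations remain in these schemes. First, coupling terms stay in the Hamiltonian at the idling point, and only some of their effects cancel. For example, a double-transmon coupler can have an exchange null set by the coupler alone and still leave a $ZZ$ interaction [7]. Second, the gate depends on the positions of nearby levels. In TFT device A, the leakage level is only 50–220 MHz from the doubly excited computational state [5].

Here, we introduce a circuit whose Hamiltonian has neither limitation. At one fixed bias, no coupling term acts on any qubit. During a gate, symmetry forbids every transition among $|10\rangle$, $|01\rangle$, and $|11\rangle$, and from $|11\rangle$ to $|20\rangle$ or $|02\rangle$. We use this structure to bound the gate time and error uniformly over a band of detunings. We are not aware of a comparable guarantee for another transmon coupler.

Several ingredients are borrowed. The bridge geometry is that of the Josephson ring modulator [14]. Leib, Zoller, and Lechner [15] proposed it as an always-on Ising coupler for transmons, with the linear coupling removed by symmetry. We also use differentially biased SQUIDs whose junctions cancel at half flux [16], inductively shunted transmons [17], and the complex-time method of adiabatic theory [18]. Our contributions are the circuit with an exact off state and the explicit, nonperturbative bounds on its gate.

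## II. TBT PRINCIPLE OF OPERATION

Each qubit has two identical pads joined by a Josephson junction, and each pad is grounded through a linear inductor. We write the pad phases of qubit $i$ as $\theta_i\pm\varphi_i/2$. The differential mode $\varphi_i$ is the qubit, and $\theta_i$ is a common mode.

Four identical symmetric SQUIDs connect each pad of qubit 1 to each pad of qubit 2. Each SQUID has junction energies $E_a$ and encloses a flux $\Phi$, applied so that it offsets the two junction phases by $\pm\pi\Phi/\Phi_0$ and offsets no other branch. With $\hbar=1$, the Hamiltonian is

$$
\begin{aligned}
H(s)&=H_1+H_2+H_b+sW,\qquad s=\cos(\pi\Phi/\Phi_0),\\
H_i&=4E_{C,i}n_i^2+\tfrac12E_{L,i}\varphi_i^2+E_{J,i}(1-\cos\varphi_i),\\
W&=\lambda\left(1-\cos\frac{\varphi_1}{2}\cos\frac{\varphi_2}{2}\cos\theta\right),
\end{aligned}\tag{1}
$$

where $\lambda=8E_a$ and $\theta=\theta_1-\theta_2$. The term $H_b$ is harmonic and contains only the common modes. Appendix A derives Eq. (1), including the junction capacitances.

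### A. Cancelling the Interaction

At $\Phi=\Phi_0/2$, the Hamiltonian is $H_1+H_2+H_b$. For any lattice of qubits with a bridge on each edge, it is

$$
H_{\rm idle}=\sum_iH_i+H_b .\tag{2}
$$

Every qubit is therefore an isolated system. The exchange interaction, the $ZZ$ interaction, and all multi-qubit interactions vanish identically. This holds for all qubit frequencies, anharmonicities, and bridge strengths. It also holds for leaked qubits and for any state of the common modes.

Two consequences follow. Simultaneous differential drives produce an exact product of single-qubit evolutions. When one bridge is turned on, all other qubits remain isolated.

The SQUIDs are essential here. The four functions $e^{i(\theta\pm\varphi_1/2\pm\varphi_2/2)}$ and their conjugates are linearly independent, so a ring of single junctions retains a coupling term at every flux.

### B. Enhancing the $ZZ$ Interaction

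For every $s$, Eq. (1) is invariant under three separate reflections: $\varphi_1\to-\varphi_1$, $\varphi_2\to-\varphi_2$, and the reversal of all $\theta_i$. From now on, the common modes start in their vacuum, which is even.

The $n$th qubit level has parity $(-1)^n$. The four computational states $\sigma=\sigma_1\sigma_2$ are thus the ground states of four different sectors. The next state in a sector lies two quanta higher, about 10 GHz away, whatever the detuning.

Let $E_\sigma(s)$ and $E^*_\sigma(s)$ be the two lowest energies in sector $\sigma$. The $ZZ$ interaction is

$$
\zeta(s)=E_{11}-E_{10}-E_{01}+E_{00}.\tag{3}
$$

To leading order in the nonlinearity,

$$
\zeta\approx-\zeta_G,\qquad \zeta_G=s\lambda\,e^{-(u_1+u_2+u_\theta)/2}\,u_1u_2,\tag{4}
$$

where $u_i$ and $u_\theta$ are the self-consistent zero-point variances of $\varphi_i/2$ and $\theta$ (Appendix C). No detuning appears in a denominator.

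## III. BASIC CHARACTERIZATION

### A. Circuit Parameters

Table I lists two designs for an isolated pair. Each qubit has its own scale factor $\nu_i\in[1,1.2]$, which sets its frequency. All bounds hold for every pair $(\nu_1,\nu_2)$.

| Design | $E_J/h$ | $E_C/h$ | $E_L/h$ | $\lambda/h$ | $C_g$ (fF) | $\omega_{01}/2\pi$ | Anharmonicity |
|---|---|---|---|---|---|---|---|
| A | 1.8 | $0.7\nu_i$ | $4.6\nu_i$ | 12 | $50/\nu_i$ | 5.8–6.8 | −0.17 |
| B | 9.0 | $0.3\nu_i$ | $6.0\nu_i$ | 20 | $65/\nu_i$ | 5.8–6.6 | −0.18 |

**Table I.** Circuit parameters, in GHz unless noted. $C_g$ is the capacitance of each pad to ground. Each SQUID has capacitance $C_a=1$ fF. The last two columns are leading-order estimates.

Design A has a transmon-like spectrum, although its inductive energy exceeds its Josephson energy. Design B has a conventional charging energy and $E_J/E_C=25$–$30$. The main text focuses on design A, and Appendix G summarizes design B.

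### B. Gap and $ZZ$ Interaction

Leakage is controlled by the distance from the excited levels with the bridge off to the ground level with the bridge fully on:

$$
\Gamma=\min_\sigma\left[E^*_\sigma(0)-E_\sigma(1)\right].\tag{5}
$$

For design A, Appendices B, C, and F prove that

$$
\Gamma/2\pi\ge4.0\ \text{GHz},\qquad
-\zeta(s)/2\pi\ge(70s-20)\ \text{MHz}\quad(0\le s\le1).\tag{6}
$$

The bridge therefore switches $|\zeta|/2\pi$ from exactly zero to at least 50 MHz throughout the band. Equation (4) estimates about 100 MHz at $s=1$.

## IV. GATE CONSTRUCTION AND ERROR ANALYSIS

### A. CZ Gate Implementation

For a gate of duration $T$, we apply a flat-top pulse with logistic edges,

$$
s(t)=\frac{s_m}{1+e^{(|t|-t_m)/t_0}},\qquad |t|\le T/2,\qquad t_m=T/2-t_1,\tag{7}
$$

with $s=0$ at all other times. We fix $t_0=0.15$ ns and $t_1=2$ ns, which gives a 10–90% rise time of 0.66 ns. Apart from virtual $Z$ rotations, the amplitude $s_m\in[0,1]$ is the only parameter to calibrate.

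### B. Gate Error and Duration

For any circuit of the form (1) with $\Gamma>0$, the pulse implements a controlled-phase gate, up to single-qubit $Z$ rotations. Its average fidelity $F$, including leakage, satisfies

$$
1-F\le4\eta^2,\qquad
\eta=e^{-\pi t_0\Gamma}+\lambda t_0\left(e^{-t_1/t_0}+e^{-t_m/t_0}\right).\tag{8}
$$

The proof in Appendix D uses the positivity of $W$ and contains no unknown prefactor. For design A and $T\ge8$ ns, it gives $\eta\le4.4\times10^{-5}$ and $1-F<8\times10^{-9}$.

It remains to show that the conditional phase $\Theta$ reaches $\pi$. Appendix E shows that $\Theta$ is continuous in $s_m$, vanishes at $s_m=0$, and differs from $-\int\zeta\,dt$ by at most 0.52 rad. For $s_m=1$ and $T=18$ ns, we have $\int s\,dt>13.99$ ns. Equation (6) then gives

$$
\Theta\ge2\pi(0.070\times13.99-0.020\times18)-0.52>3.3>\pi .\tag{9}
$$

This bound increases with $T$. The intermediate value theorem now yields our main result.

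> **For design A, every $(\nu_1,\nu_2)\in[1,1.2]^2$, and every $T\ge18$ ns, there is an amplitude $s_m$ for which the pulse (7) implements a CZ gate, up to single-qubit $Z$ rotations, with $1-F<10^{-8}$.**

The band contains zero detuning, the straddling regime, the $|11\rangle$–$|20\rangle$ and $|11\rangle$–$|02\rangle$ resonances, and both detunings of Ref. [5]. Equation (4) suggests that about 9 ns is sufficient, but that shorter duration is only an estimate.

### C. Imperfections

The results above assume exact symmetry. This subsection gives perturbative estimates for design A when that assumption fails.

Mismatched elements and flux offsets add terms of definite parity under the three reflections. Away from degeneracies, only fully even terms shift the energies at first order. The only such term that involves both qubits is proportional to $W$, and a bias adjustment removes it. The remaining idle $ZZ$ interaction is of second order in the mismatch.

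Mismatch also restores a weak exchange coupling $g$:

- A 1% capacitance error in one arm gives $g\approx\omega_{01}\delta C_a/8C$, or 0.3 MHz, where $C$ is the qubit capacitance.
- A 1% error in the Josephson energy of one arm gives $g\approx0.01\,\zeta_G/4u_i$ during the pulse, or 2.5 MHz.

At a detuning $\Delta/2\pi=409$ MHz, the second effect causes a swap probability of up to $4g^2/\Delta^2\approx1.5\times10^{-4}$. Approaching Eq. (8), or operating at a resonance with a qubit or a common mode, therefore requires trimming the circuit.

Finally, the idling point is not a flux sweet spot. Each SQUID shifts the qubit frequency by about $0.9$ GHz$/\Phi_0$. Independent $1/f$ noise of $2\,\mu\Phi_0$ in the four loops, close to the level measured in Ref. [5], gives an echo dephasing time near 50 μs.

## V. CONCLUSION AND DISCUSSION

The TBT circuit replaces a tuned zero of the $ZZ$ interaction with an exact factorization of the Hamiltonian, at a bias independent of all qubit parameters. Its symmetry also removes the frequency collisions from the CZ gate. Table II compares it with the closest earlier results.

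| | Idling point | Gate detuning | Time | Error | Evidence |
|---|---|---|---|---|---|
| TFT [5] | root of $\zeta$ | 409, 616 MHz | 70, 20 ns | $3.6,\ 3.2\times10^{-3}$ (total) | measured |
| SQUID [12] | root of $\zeta$ | 1.84 GHz | 22 ns | $<3\times10^{-7}$ (coherent) | simulated |
| TBT | exact decoupling | all, from 0 to about 1 GHz | 18 ns | $<10^{-8}$ (coherent) | proved |

**Table II.** Comparison of $ZZ$-free CZ gates. The measured errors include decoherence and are not directly comparable with the other two rows.

We do not claim a higher fidelity in hardware, where decoherence and mismatch would dominate. The bridge needs eight junctions, crossovers, inductive shunts, and a controlled flux pattern. It is also more sensitive to junction mismatch than the coupler of Ref. [12].

In a lattice, Eqs. (2) and (8) apply unchanged to one active bridge, with $\Gamma$ evaluated for the common modes of that lattice. Simultaneous gates still conserve every qubit parity, so they cannot exchange excitations between qubits. They can accumulate conditional phases through the common modes, and we have not bounded that effect.

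## Appendix A: TBT Circuit Hamiltonian

The phase differences across the four arms are $\delta_{\pm\pm}=\theta\pm\varphi_1/2\pm\varphi_2/2$. The two junctions in an arm have phases $\delta\pm f$, with $f=\pi\Phi/\Phi_0$, and capacitances $C_a/2$.

Their potential energy is $-2E_a\cos f\cos\delta$. Their kinetic energy is $\tfrac12C_a(\Phi_0/2\pi)^2(\dot\delta^2+\dot f^2)$, so a time-dependent flux adds only a scalar. Summing over the arms gives

$$
\sum\cos\delta_{\pm\pm}=4\cos\theta\cos\frac{\varphi_1}{2}\cos\frac{\varphi_2}{2},\qquad
\sum\dot\delta_{\pm\pm}^2=4\dot\theta^2+\dot\varphi_1^2+\dot\varphi_2^2 .\tag{A1}
$$

Each grounding inductor has inductive energy $2E_{L,i}$. The two inductors of a qubit contribute $2E_{L,i}\theta_i^2+\tfrac12E_{L,i}\varphi_i^2$.

Let qubit $i$ have $z_i$ bridges and pad-to-pad capacitance $C_{s,i}$. In units of $(\Phi_0/2\pi)^2$, the total kinetic energy is

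$$
\frac12\sum_iC_i\dot\varphi_i^2+\sum_iC_{g,i}\dot\theta_i^2+2C_a\sum_{\langle ij\rangle}(\dot\theta_i-\dot\theta_j)^2,\qquad
C_i=C_{s,i}+\frac{C_{g,i}}2+z_iC_a .\tag{A2}
$$

No term couples $\dot\varphi_i$ to another velocity. The Legendre transformation therefore gives $\sum_iH_i+H_b+\sum_{\langle ij\rangle}s_{ij}W_{ij}$ up to a scalar, with $E_{C,i}=e^2/2C_i$ and

$$
H_b=2e^2\,\mathbf N^T\mathbf C_b^{-1}\mathbf N+\sum_i2E_{L,i}\theta_i^2 .\tag{A3}
$$

Here $N_i$ is conjugate to $\theta_i$, and $\mathbf C_b$ is the common-mode capacitance matrix. This proves Eqs. (1) and (2). Both designs in Table I have $C_{s,i}>1.2$ fF.

## Appendix B: Bounds on the Energy Levels

We write $q_i=\varphi_i/2$ and set the ground energy of $H_b$ to zero. A bar denotes an upper bound over the parameter range.

**Common modes.** Let $\mathbf d^T\boldsymbol\theta=\theta$. Define $E_\theta=\tfrac12e^2\mathbf d^T\mathbf C_b^{-1}\mathbf d$ and $K_\theta^{-1}=(4E_{L,1})^{-1}+(4E_{L,2})^{-1}$, and let $\Omega$ be the lowest frequency of $H_b$. Since $\operatorname{diag}(2C_{g,i})\le\mathbf C_b\le\operatorname{diag}(2C_{g,i}+8z_iC_a)$,

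$$
E_\theta\le\frac{e^2}{4C_{g,1}}+\frac{e^2}{4C_{g,2}},\qquad
\Omega^2\ge\min_i\frac{16e^2E_{L,i}}{2C_{g,i}+8z_iC_a}.\tag{B1}
$$

In the ground state of $H_b+\Lambda\theta^2/2$, write the variance of $\theta$ as $u_\theta=\sum_jw_j$, summed over modes of frequency $\Omega_j$. The static response gives $\sum2w_j/\Omega_j=(K_\theta+\Lambda)^{-1}$. The $f$-sum rule gives $\sum w_j\Omega_j=4E_\theta$. By the Cauchy–Schwarz inequality,

$$
u_\theta^{-2}\ge\frac{K_\theta+\Lambda}{2E_\theta}\ge\bar u_\theta^{-2}+\frac{\Lambda}{2\bar E_\theta},\tag{B2}
$$

where $\bar u_\theta^2\ge2E_\theta/K_\theta$. The ground energy has derivative $u_\theta/2$ with respect to $\Lambda$. For $\Lambda\le\lambda$, it is therefore at most

$$
D=2\bar E_\theta\left[\sqrt{\bar u_\theta^{-2}+\lambda/2\bar E_\theta}-\bar u_\theta^{-1}\right].\tag{B3}
$$

**One qubit.** Define $E_\Sigma=E_L+E_J$, $\omega=\sqrt{8E_CE_\Sigma}$, $\gamma=\max(2/5,\,3E_J/5E_L)$, and $\alpha=\gamma E_C$. For $n<\omega/\alpha-1/2$, we show that the qubit levels obey

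$$
\omega\left(n+\tfrac12\right)-\frac\alpha2\left(n^2+n+\tfrac12\right)\le e_n\le\omega\left(n+\tfrac12\right).\tag{B4}
$$

The upper bound follows from $1-\cos\varphi\le\varphi^2/2$.

For the lower bound, write the potential as $U=\tfrac12E_\Sigma\varphi^2(1-py)$, with $p=E_J/E_\Sigma$ and $y=1-\sin^2q/q^2$. The Taylor bound $\sin^2q/q^2\ge1-q^2/3+2q^4/45-q^6/315$ gives

$$
(15+2q^2)(1-y)\ge15-3q^2+q^6(13-2q^2)/315 .
$$

Hence $(15+2q^2)(1-y)\ge15-3q^2$ for $q^2\le5$. The same inequality is trivial for $q^2>5$. With $w=q^2/3$, it reads $1/y\ge1/w+2/5$.

This implies $1/y\ge p/(\gamma w)+p$. For $p\le2/5$, the implication is immediate. For $p>2/5$, average it with $1/y\ge1$, using weights $p/\gamma$ and $1-p/\gamma$. Therefore

$$
U\ge\frac{E_\Sigma\varphi^2/2}{1+\gamma\varphi^2/12}\ge\frac{E_\Sigma}{2k^2}\tanh^2k\varphi,\qquad k^2=\gamma/8 .
$$

The last step uses $\coth^2x\ge x^{-2}+2/3$, which follows from $\sinh x/x\le e^{x^2/6}$.

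The $\tanh^2$ potential has exact levels $\tfrac\alpha2[(2n+1)j-n^2]$ for $n<j$, where $j(j+1)=\omega^2/\alpha^2$ [19]. Since $j\ge\omega/\alpha-1/2$, the min–max principle gives Eq. (B4). We need only $n\le3$, and $\omega/\alpha>10$ in both designs.

**Coupled circuit.** Equation (A1) and $|\cos q_1\cos q_2|\le(\cos^2q_1+\cos^2q_2)/2$ give

$$
\frac\lambda4\sum_i(1-\cos\varphi_i)\le W\le\frac\lambda2\left(q_1^2+q_2^2+\theta^2\right).\tag{B5}
$$

Let $\omega_i(s)$ and $\alpha_i(s)$ be defined with $E_{J,i}\to E_{J,i}+s\lambda/4$. Set $\alpha(s)=\max_i\alpha_i(s)$ and $\mathcal E_\sigma(s)=\sum_i(\sigma_i+\frac12)\omega_i(s)$.

Both sides of Eq. (B5) give separable Hamiltonians. Their second level in a sector has either two more quanta in one qubit or two common-mode quanta. Equation (B4) and the min–max principle then give

$$
E_\sigma(s)\le\mathcal E_\sigma(s)+D,\qquad E_\sigma^*(s)\ge\mathcal E_\sigma(s)+G(s),\tag{B6}
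$$

$$
G(s)=\min\left\{2\min_i\omega_i(s)-\tfrac{15}2\alpha(s),\ \ 2\Omega-\tfrac52\alpha(s)\right\}.
$$

The function $G$ is concave, so its minimum is at an endpoint. With $\delta\omega=\max_i[\omega_i(1)-\omega_i(0)]$, we obtain

$$
\Gamma\ge G(0)-D-3\,\delta\omega,\qquad
E^*_\sigma(s)-E_\sigma(s)\ge\Gamma'\equiv\min\{G(0),G(1)\}-D .\tag{B7}
$$

## Appendix C: $ZZ$ Interaction in a TBT System

**Trial states.** Let $\chi_{00}$ minimize $\langle H(s)\rangle$ over products of centered real Gaussians in $q_1$, in $q_2$, and in the common modes. A minimizer exists because the energy diverges when any width tends to zero or infinity. Define

$$
J_i=E_{J,i}e^{-2u_i},\qquad\Lambda=s\lambda e^{-(u_1+u_2+u_\theta)/2}.
$$

Normal ordering with respect to $\chi_{00}$ splits $H(s)$ into a quadratic part $H_G$ and a remainder $R$ of degree at least four. Stationarity removes the two-quantum components of $H\chi_{00}$, so $\chi_{00}$ is the ground state of $H_G$. Thus $u_\theta$ obeys Eq. (B2), and

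$$
u_i^{-2}=\frac{2\,(4E_{L,i}+4J_i+\Lambda)}{E_{C,i}} .\tag{C1}
$$

In orthonormal Hermite polynomials $h_m$, the remainder is

$$
R=-\sum_{\mathbf m}(-1)^{|\mathbf m|/2}\rho_{\mathbf m}\,h_{m_1}(q_1)h_{m_2}(q_2)h_{m_\theta}(\theta),\qquad
\rho_{\mathbf m}=a_{\mathbf m}\prod_k\frac{u_k^{m_k/2}}{\sqrt{m_k!}} .\tag{C2}
$$

The sum runs over even indices with total $|\mathbf m|\ge4$. If only one qubit index $m_i$ is nonzero and $m_\theta=0$, then $a_{\mathbf m}=\Lambda+2^{m_i}J_i$. Otherwise $a_{\mathbf m}=\Lambda$.

The states $\chi_\sigma=h_{\sigma_1}(q_1)h_{\sigma_2}(q_2)\chi_{00}$ are eigenstates of $H_G$. Since $h_1^2=1+\sqrt2h_2$, the mean of $R$ is $-\Lambda u_1u_2=-\zeta_G$ in $\chi_{11}$ and zero in the other three. The trial energies $\mu_\sigma$ therefore satisfy

$$
\mu_{11}-\mu_{10}-\mu_{01}+\mu_{00}=-\zeta_G .
$$

They also satisfy $\mu_\sigma\le\mathcal E_\sigma+D$. For $\sigma=00$, this follows from minimality and Eq. (B5). For the other sectors, it follows because the qubit frequencies of $H_G$ are at most $\omega_i(s)$.

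**Error of the trial energies.** Temple's inequality [20] states that a normalized trial state with mean energy $\mu<E^*$ and energy variance $r^2$ gives $E\ge\mu-r^2/(E^*-\mu)$. We apply it to sectors 10 and 01, and use $E_\sigma\le\mu_\sigma$ in the other two:

$$
\zeta\le-\zeta_G+\frac{r_{10}^2+r_{01}^2}{\Gamma'},\qquad r_\sigma=\|R\chi_\sigma\| .\tag{C3}
$$

To evaluate $r_\sigma$, use $h_1h_m=\sqrt{m+1}\,h_{m+1}+\sqrt m\,h_{m-1}$. Neighboring coefficients in Eq. (C2) have opposite signs, so the cross terms are nonpositive. Hence

$$
r_{10}^2+r_{01}^2\le\sum_{\mathbf m}2(m_1+m_2+1)\rho_{\mathbf m}^2 .\tag{C4}
$$

Suppose that $\Lambda u_i^2\le X_1$, $\Lambda u_\theta^2\le X_2$, and $(16J_i+\Lambda)u_i^2\le X_3$. The terms with $|\mathbf m|=4$ then sum to at most

$$
\frac56X_3^2+\frac1{12}X_2^2+\zeta_G\left[\frac52X_1+\frac32X_2\left(\frac{u_1}{u_2}+\frac{u_2}{u_1}\right)\right].\tag{C5}
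$$

Assign each higher term a parent by lowering a largest index by two, choosing $m_\theta$ for $(2,2,2)$. A parent has at most one child per index. The ratio of child to parent in Eq. (C4) is at most:

- $\frac75(4u_i)^2/30$ when the term involves only $q_i$;
- $\frac53u_i^2/12$ when $m_i$ is raised in any other term;
- $u_\theta^2/2$ when $m_\theta$ is raised.

Each degree therefore contributes at most $\bar u^2+\bar u_\theta^2/2$ times the previous one. In design A, this ratio is below 0.06, and $\frac32(u_1/u_2+u_2/u_1)\le3.1$ (Appendix F). Summing the geometric series gives

$$
-\zeta\ge(1-\kappa)\zeta_G-B,\qquad
\kappa=\frac{1.07\,(2.5X_1+3.1X_2)}{\Gamma'},\qquad
B=\frac{1.07\,(10X_3^2+X_2^2)}{12\,\Gamma'} .\tag{C6}
$$

## Appendix D: Leakage Bound

We work in one sector and drop its label. Let $\psi(s)$ be its real, normalized ground state, which is nondegenerate because $E^*(s)\ge E^*(0)>E(1)\ge E(s)$. Let $Q=1-|\psi(0)\rangle\langle\psi(0)|$.

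**Infinite falling edge.** First restrict $H$ to the lowest $N$ eigenstates of $H(0)$, which preserves $W\ge0$. Take $s(t)=s_mg(t)$ for all real $t$, with $g(t)=[1+e^{(t-t_m)/t_0}]^{-1}$. Let $\Psi(t)$ be the solution asymptotic to $e^{-iE(s_m)t}\psi(s_m)$ as $t\to-\infty$.

Both $g$ and $\Psi$ are analytic in the strip $|\operatorname{Im}t|<\pi t_0$. For $0<\tau<\pi t_0$, we have $\operatorname{Im}g(t+i\tau)<0$. Therefore

$$
\frac{d}{dt}\|\Psi(t+i\tau)\|^2=2s_m\operatorname{Im}g(t+i\tau)\,\langle\Psi|W|\Psi\rangle\le0 .\tag{D1}
$$

Along a vertical segment, $\partial_\tau\Psi=H\Psi$. On such segments, $H$ tends uniformly to $H(s_m)$ as $t\to-\infty$ and to $H(0)$ as $t\to+\infty$. The norm in Eq. (D1) thus starts at $e^{\tau E(s_m)}$, and

$$
\limsup_{t\to\infty}\|e^{\tau H(0)}\Psi(t)\|\le e^{\tau E(s_m)} .
$$

On the range of $Q$, we have $H(0)\ge E^*(0)$. Letting $\tau\to\pi t_0$ gives

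$$
\limsup_{t\to\infty}\|Q\Psi(t)\|\le e^{-\pi t_0[E^*(0)-E(s_m)]} .\tag{D2}
$$

**Finite edge.** Let $U_\downarrow$ be the propagator from $0$ to $T/2$. Replacing $W$ by $W-\lambda$ changes only a phase, and $\|W-\lambda\|\le\lambda$. By Duhamel's formula, dropping the two tails changes the leakage amplitude by at most

$$
\lambda\int_{-\infty}^0(1-g)\,dt+\lambda\int_{T/2}^\infty g\,dt\le\lambda t_0\left(e^{-t_m/t_0}+e^{-t_1/t_0}\right).
$$

Since $W$ is bounded, the finite-time propagator converges strongly as $N\to\infty$. The ground state and its energy also converge. For the untruncated circuit, we conclude that

$$
\|QU_\downarrow\psi(s_m)\|\le\eta .\tag{D3}
$$

**Full pulse.** The Hamiltonian is real and the pulse is even, so the rising half has propagator $U_\downarrow^T$. Write

$$
A=\langle\psi(0)|U_\downarrow|\psi(s_m)\rangle=|A|e^{-i\vartheta/2}.
$$

Then $U_\downarrow^T\psi(0)=A\psi(s_m)+\xi$, where $\xi\perp\psi(s_m)$ and $\|\xi\|^2=1-|A|^2\le\eta^2$. The return amplitude is $M=A^2+\xi^T\xi$, so $|M-e^{-i\vartheta}|\le2\eta^2$.

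By symmetry, the gate restricted to the computational subspace is $\mathbf M=\operatorname{diag}(M_\sigma)$. Its average fidelity [21] with $U_0=\operatorname{diag}(e^{-i\vartheta_\sigma})$ is

$$
F=\frac{\operatorname{Tr}\mathbf M^\dagger\mathbf M+|\operatorname{Tr}U_0^\dagger\mathbf M|^2}{20}\ge(1-2\eta^2)^2 .
$$

This proves Eq. (8), with conditional phase $\Theta=\vartheta_{10}+\vartheta_{01}-\vartheta_{00}-\vartheta_{11}$.

## Appendix E: Conditional Phase

We bound the nonadiabatic phase in terms of the path length $\ell_\sigma=\int_0^1\|\psi_\sigma'(s)\|\,ds$.

**Path length.** The exact spectral formulas for $\psi'$ and $E''$ give $\|\psi'\|^2\le-E''/2\Gamma'$. Since $E'(1)=\langle W\rangle\ge0$, it follows that $\ell_\sigma^2\le E'_\sigma(0)/2\Gamma'$.

The virial theorem and $\sin\varphi/\varphi\ge-0.22$ give

$$
e_n=\langle U+\varphi U'/2\rangle\ge(E_L-0.11E_J)\langle\varphi^2\rangle .
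$$

By Eq. (B4), $\langle q_i^2\rangle\le(2n+1)v$, where $v=\max_i\omega_i(0)/[8(E_{L,i}-0.11E_{J,i})]$. Equation (B5) then yields

$$
\ell_\sigma^2\le\frac{\lambda\left[2(\sigma_1+\sigma_2+1)v+\bar u_\theta\right]}{4\Gamma'} .\tag{E1}
$$

For design A, $\ell_\sigma\le0.72$ and $\sum_\sigma\ell_\sigma^2\le1.53$.

**Phase.** Let $\Psi(t)$ start in $\psi(s_m)$ at $t=0$, and define

$$
c=e^{i\int_0^tE\,dt'}\langle\psi(s)|\Psi\rangle=e^{i\phi}\cos\beta .
$$

We parametrize $c$ by the arc length $l$ of $\psi(s)$. Across the two small steps, from $s_m$ to $s(0)$ and from $s(T/2)$ to zero, we vary $s$ with $\Psi$ held fixed.

The Schrödinger equation and $\psi'\perp\psi$ give $|dc/dl|\le\sin\beta$. Writing $\beta_l=d\beta/dl$, we obtain

$$
|\beta_l|\le1,\qquad|d\phi/dl|\le\tan\beta\,\sqrt{1-\beta_l^2}\, .
$$

The angle $\beta$ starts at zero and ends at no more than $\arcsin\eta$. Extend it to zero with slope $-1$, so that the total length is $L\le\ell_\sigma+\arcsin\eta$. Then $\beta\le L/2<0.4$, and $\tan\beta\le1.06\beta$.

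Let $Y=\int\beta_l^2\,dl$. Wirtinger's inequality gives $\int\beta^2dl\le L^2Y/\pi^2$. Combining it with the Cauchy–Schwarz inequality,

$$
|\phi|\le1.06\,\frac L\pi\sqrt{Y(L-Y)}\le\frac{1.06\,L^2}{2\pi}.
$$

For the full pulse, $\vartheta_\sigma=\int E_\sigma\,dt-2\phi_\sigma$. Hence

$$
\left|\Theta+\int\zeta\,dt\right|\le\frac{1.06}{\pi}\sum_\sigma(\ell_\sigma+\arcsin\eta)^2\le0.52 .\tag{E2}
$$

Because $c$ never vanishes, this branch of $\Theta$ is continuous in $s_m$. It equals zero at $s_m=0$.

## Appendix F: Constants for Design A

Energies in this appendix are given as $E/h$ in GHz, with $e^2/2h=19.37$ GHz·fF. Bounds are rounded in the safe direction.

For the common modes, Eq. (B1) gives $E_\theta\le0.19371(\nu_1+\nu_2)$. Also, $K_\theta=18.4\,\nu_1\nu_2/(\nu_1+\nu_2)$ and $(\nu_1+\nu_2)^2/\nu_1\nu_2\le4.034$.

For the qubits, Eq. (C1) first gives $u_i\le\sqrt{0.7/36.8}<0.138$, so $J_i\ge1.36$. Substituting back,

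$$
\bar u^{-2}+\Lambda/0.42\le u_i^{-2}\le107.5,\qquad\bar u=0.124 .
$$

Thus $0.096\le u_i\le0.124$ and $J_i\le1.49$. It also follows that $9.16s\le\Lambda\le12$. Since $\Lambda/(K+\Lambda)$ is increasing and concave for $K>0$,

$$
\zeta_G\ge\frac{0.35\,\Lambda}{24.36+\Lambda}\ge0.0956\,s .
$$

Table III lists the remaining constants.

| Quantity | Source | Bound |
|---|---|---|
| $\omega_i(0),\ \omega_i(1)$ | $\nu_i=1$ | $\ge5.98,\ 7.25$ |
| $\delta\omega$ | $\nu_i=1.2$ | $\le1.32$ |
| $\alpha(0),\ \alpha(1)$ | Appendix B | $\le0.336,\ 0.439$ |
| $\Omega$ | Eq. (B1) | $\ge5.13$ |
| $\bar E_\theta,\ \bar u_\theta$ | Eqs. (B1), (B2) | $0.465,\ 0.292$ |
| $D$ | Eq. (B3) | $\le1.44$ |
| $G(0),\ G(1)$ | Eq. (B6) | $\ge9.42,\ 9.16$ |
| $\Gamma,\ \Gamma'$ | Eq. (B7) | $\ge4.0,\ 7.7$ |
| $X_1$ | $12/(\bar u^{-2}+12/0.42)$ | $0.129$ |
| $X_2$ | $12/(\bar u_\theta^{-2}+12/0.93)$ | $0.488$ |
| $X_3$ | $(16\times1.49+12)/(\bar u^{-2}+12/0.42)$ | $0.383$ |
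| $\kappa,\ B$ | Eq. (C6) | $\le0.26,\ 0.020$ |
| $v$ | $\nu_i=1$ | $\le0.171$ |

**Table III.** Constants for design A. The bounds that define $X_1$, $X_2$, and $X_3$ increase with $\Lambda$ and are evaluated at $\Lambda=12$.

Since $0.74\times0.0956>0.070$, Eq. (C6) gives Eq. (6). In Eq. (8), $e^{-\pi t_0\Gamma}\le7.2\times10^{-6}$, and each tail term is at most $1.84\times10^{-5}$ for $T\ge8$ ns.

## Appendix G: Summary of Design B

Equations (2) and (8) also apply to design B. In the same units, Appendix B gives $\Omega\ge5.19$, $\bar E_\theta=0.358$, $\bar u_\theta=0.224$, $D\le1.76$, $\alpha(0)=0.27$, $G(0)\ge9.70$, and $\delta\omega\le0.99$. Hence $\Gamma\ge4.9$.

For $T\ge9$ ns, Eq. (8) gives $\eta<3.3\times10^{-5}$. The pulse is therefore a controlled-phase gate with coherent error below $10^{-8}$ throughout the band. Equation (4) estimates $|\zeta|/2\pi\approx36$ MHz at $\nu_i=1$, corresponding to a CZ time near 18 ns. For this design, the error bound is proved, while the CZ duration is a leading-order estimate.
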